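\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Beu}{\mathbf B}
\newcommand{\Cau}{\mathbf C}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Global smoothness of principal quasiconformal mappings: the full range and its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
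Consider the Beltrami coefficients that have Besov or Triebel--Lizorkin smoothness $s$ in a bounded planar domain $\Omega$ and vanish outside it. We show that all their principal solutions have smoothness $s+1$ in $\Omega$ if and only if the function space consists of bounded functions and the Cauchy transform of $\chi_\Omega$ has smoothness $s+1$ in $\Omega$. For Lipschitz domains the second condition means that the boundary is parametrized by the trace space. In particular, a conjecture of Astala, Prats and Saksman is true, it extends to the whole range $sp>2$, and its hypothesis on the boundary is necessary.
\end{abstract}

\section{Introduction}

A quasiconformal mapping of a planar domain is a homeomorphism $f\in W^{1,2}_{\loc}$ solving the Beltrami equation
\begin{equation}\label{eqBeltrami}
\db f=\mu\,\partial f\quad\text{a.e.},\qquad \norm{\mu}_\infty<1 .
\end{equation}
In the interior, $f$ is one derivative smoother than its coefficient $\mu=\mu_f$, both in H\"older norms \cite[Chapter 15]{AIM} and in supercritical Besov and Triebel--Lizorkin norms \cite{CMO}. This paper concerns the same gain up to the boundary. Given a Beltrami coefficient $\mu$ in a bounded domain $\Omega$, we extend it by zero and denote by $f_\mu$ the \emph{principal solution}, normalized by $f_\mu(z)=z+O(1/z)$ at infinity. The coefficient now jumps across $\partial\Omega$. For which spaces and which domains is $f_\mu|_\Omega$ still one derivative smoother than $\mu$?

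Throughout, $s>0$, $1\le p,q\le\infty$, and we treat two scales at once:
\[
X^s=B^s_{p,q},\quad r:=q,\qquad\text{or}\qquad X^s=F^s_{p,q}\ \ (p<\infty),\quad r:=p .
\]
The Bessel potential spaces are $W^{s,p}=F^s_{p,2}$, $1<p<\infty$. The trace space of $X^{s+1}$ on a line is $B^{s+1-1/p}_{p,r}$, and $X^s\subset L^\infty$ exactly when
\begin{equation}\label{eqRange}
sp>2,\qquad\text{or}\qquad sp=2\ \text{ and }\ r=1 .
\end{equation}
A \emph{finitely connected Jordan domain} is a bounded domain whose boundary consists of finitely many disjoint Jordan curves. Following \cite{APS}, we call it a \emph{$B^{s+1-1/p}_{p,r}$-domain} if each curve has a bi-Lipschitz parametrization in $B^{s+1-1/p}_{p,r}(\partial\D)$.

\begin{theorem}\label{thmBesov}
Assume \eqref{eqRange} and let $\Omega$ be a $B^{s+1-1/p}_{p,r}$-domain. If $\mu\in X^s(\Omega)$ and $\norm\mu_\infty<1$, then $f_\mu\in X^{s+1}(\Omega)$.
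\end{theorem}

The first result of this kind is due to Mateu, Orobitg and Verdera \cite{MOV}, for H\"older coefficients. Cruz, Mateu and Orobitg \cite{CMO} treated $0<s<1$ on smoother domains. Under the present hypothesis on the boundary, Prats \cite{Pr} proved the theorem for $W^{s,p}$ with $s$ an integer and $p>2$; see \cite{DGW} for a quantitative version when $s=1$. Astala, Prats and Saksman \cite[Theorem 1.5]{APS} proved it for $F^s_{p,q}$ with $0<s<1$, $sp>2$ and $1<q<\infty$. They conjectured it for $W^{s,p}$ whenever $p\{s\}>2$, where $\{s\}\in(0,1]$ is the fractional part of $s$ \cite[Conjecture 1.6]{APS}, and asked whether it might even hold for all $sp>2$. Theorem \ref{thmBesov} proves the conjecture and answers the question. It covers, for instance, all the Hilbert spaces $H^s$ with $s>1$.

Our main result is a necessary and sufficient condition with no geometric hypothesis. Let $\Cau$ and $\Beu=\partial\Cau$ be the Cauchy and Beurling transforms, and put $\Beu_\Omega g=\Beu(\chi_\Omega g)|_\Omega$.

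\begin{theorem}\label{thmMain}
Let $s>0$ and let $\Omega\subset\C$ be any bounded domain. The following are equivalent:
\begin{enumerate}
\item[(i)] $f_\mu\in X^{s+1}(\Omega)$ for every $\mu\in X^s(\Omega)$ with $\norm\mu_\infty<1$.
\item[(ii)] Condition \eqref{eqRange} holds and $\Cau\chi_\Omega\in X^{s+1}(\Omega)$.
\end{enumerate}
When they hold, $\Beu_\Omega$ is bounded on $X^s(\Omega)$, and for every such $\mu$ the map $f_\mu$ is bi-Lipschitz in $\C$ and $I-\mu\Beu_\Omega$ is invertible on $X^s(\Omega)$.
\end{theorem}

Thus the range \eqref{eqRange} cannot be enlarged. Counterexamples were known for $2/p-1<s<2/p$ and for $W^{1,2}$, see \cite{CFMOZ} and \cite[Figure 1.2]{APS}. Testing conditions for the boundedness of $\Beu_\Omega$ on Lipschitz or smoother domains go back to \cite{CMO,PT}. In the absence of cusps, our condition has a geometric meaning.

\begin{theorem}\label{thmGeometry}
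Assume \eqref{eqRange}. Let $\Omega$ be a finitely connected Jordan domain such that
\begin{equation}\label{eqDensity}
\limsup_{t\to0}\ t^{-2}\,|\Omega\cap B(z,t)|>0\qquad\text{for every } z\in\partial\Omega .
\end{equation}
Then $\Cau\chi_\Omega\in X^{s+1}(\Omega)$ if and only if $\Omega$ is a $B^{s+1-1/p}_{p,r}$-domain.
\end{theorem}

All Lipschitz domains and all quasidiscs satisfy \eqref{eqDensity}. Among these, the hypothesis of Theorem \ref{thmBesov} is therefore necessary, as was expected in \cite{APS}. Condition \eqref{eqDensity} cannot be dropped: the deltoid has three cusps, and yet it satisfies (i) for every space in the range \eqref{eqRange} (Example \ref{exDeltoid}).

\begin{corollary}\label{corLipschitz}
Assume \eqref{eqRange}. A bounded Lipschitz domain $\Omega$ satisfies $\Beu\chi_\Omega\in X^s(\Omega)$ if and only if it is a $B^{s+1-1/p}_{p,r}$-domain.
\end{corollary}

For $W^{s,p}$ with $s\le1$, and in the larger range $sp>1$, sufficiency is due to Cruz and Tolsa \cite{CT}, and necessity to Tolsa \cite[Theorem 1.1]{To} when the Lipschitz constant is small.

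The tools also apply to mappings between two domains. For simply connected domains the next result is \cite[Theorems 1.1 and 1.4]{APS} when $sp>2$, $1<p,q<\infty$ and $X^s=F^s_{p,q}$, except that integer $s$ with $q\ne2$ was left open there.

\begin{theorem}\label{thmBetween}
Assume \eqref{eqRange}. If $f:\Omega\to\Omega'$ is a quasiconformal mapping between $B^{s+1-1/p}_{p,r}$-domains and $\mu_f\in X^s(\Omega)$, then $f$ is bi-Lipschitz and $f\in X^{s+1}(\Omega)$.
\end{theorem}

The proofs in \cite{MOV,CMO,Pr,APS} invert $I-\mu\Beu_\Omega$ by Fredholm theory. Here we remove the jump of the coefficient instead. Near a boundary point, take a solution $F$ for a smooth extension of $\mu$. We continue $F|_{\overline\Omega}$ to a bi-Lipschitz map $V$ which is holomorphic to high order as one approaches $\overline\Omega$ from outside. The coefficient of $f_\mu\circ V^{-1}$ then lies in $X^s$ across the boundary, and interior regularity applies. Such \emph{pseudoanalytic extensions}, and their use for the boundary smoothness of conformal maps, were developed by Dyn'kin \cite{Dy1,Dy2}. We construct them for an arbitrary domain, using $\Cau\chi_\Omega$ as a substitute for a Schwarz function. The necessity in Theorem \ref{thmGeometry} is a finite smoothness analogue, for Jordan curves, of Sakai's theorem on Schwarz functions \cite{Sa}; see \cite{VV} for variants with analytic data.

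\subsection{Structure of the paper}
Section \ref{secPrelim} collects facts on function spaces and proves the composition and interior regularity results in the range \eqref{eqRange}. Section \ref{secRiemann} deals with conformal parametrizations and Theorem \ref{thmBetween}. Section \ref{secPrincipal} contains the extension procedure, the proof of Theorem \ref{thmBesov}, and the sufficiency parts of Theorems \ref{thmMain} and \ref{thmGeometry}. The necessity parts are proved in Section \ref{secNecessity}.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}
We write $z=x+iy$, $\Hp=\{y>0\}$ and $|\nabla u|=|\partial u|+|\db u|$. The constants in $\lesssim$ may depend on the fixed data and on the order $m$ of differentiation, but never on a dyadic index. ``Near $z_0$'' means in some neighbourhood of $z_0$, which may shrink finitely many times in a proof.

We use the basic theory of quasiconformal maps from \cite[Chapters 3 and 5]{AIM}, including Stoilow factorization and compactness. Principal solutions depend holomorphically on the coefficient. They converge locally uniformly when the coefficients converge a.e., have uniformly bounded supports, and have $L^\infty$ norms bounded away from $1$.

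Two Sobolev functions that agree on a set have the same gradient a.e.\ on that set. We also use the following \emph{segment principle}. A continuous function on a disc, which is $L$-Lipschitz on a closed set $E$ and is $C^1$ with $|\nabla u|\le L$ off $E$, is $L$-Lipschitz. To see this, split a segment at its first and last points in $E$.

\subsection{Function spaces}
On $\R^n$, $n=1,2$, fix a Schwartz function $\phi$ with $\hat\phi=1$ on $\{|\xi|\le1\}$ and $\hat\phi=0$ on $\{|\xi|\ge2\}$. For $k\ge0$ put $P_ku=2^{kn}\phi(2^k\cdot)*u$ and $\Delta_k=P_k-P_{k-1}$, with $P_{-1}=0$. For a sequence of functions, $\norm{(a_k)}_{p,q}$ is the norm in $\ell^q(L^p)$ in the Besov case, and in $L^p(\ell^q)$ in the Triebel--Lizorkin case. Then
\[
\norm u_{X^\sigma}=\norm{(2^{k\sigma}\Delta_ku)}_{p,q},
\]
and $X^\sigma(\Omega)$ is the space of restrictions to $\Omega$. By a partition of unity, $u\in X^\sigma(\Omega)$ if near each point of $\overline\Omega$ it agrees on $\Omega$ with a function in $X^\sigma_{\loc}$. If the supports of the $a_k$ have bounded overlap, then in both scales
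\begin{equation}\label{eqOverlap}
\norm{(a_k)}_{p,q}\approx\big\|(\norm{a_k}_{L^p})\big\|_{\ell^r}.
\end{equation}

We abbreviate $Z=B^{s+1-1/p}_{p,r}(\R)$. Restriction to $\R$ maps $X^{s+1}$ onto $Z$ \cite[2.7.2]{Tr1}. The equivalence of \eqref{eqRange} with $X^s\subset L^\infty$ is in \cite{ST}. Under \eqref{eqRange} the elements of $X^s$ are uniformly continuous, so $X^{s+1}$ and $Z$ consist of $C^1$ functions.

The Peetre maximal functions $u_k^*(z)=\sup_w|\Delta_ku(w)|(1+2^k|z-w|)^{-3}$ satisfy $\norm{(2^{k\sigma}u_k^*)}_{p,q}\lesssim\norm u_{X^\sigma}$ \cite[1.4.1 and 1.6.2]{Tr1}. Since $\Delta_ku=P_{k+1}\Delta_ku$, the function $\Delta_ku$ extends to an entire function on $\C^n$, and
\begin{equation}\label{eqPeetre}
|\nabla^m\Delta_ku(w)|\lesssim2^{km}u_k^*(z),\qquad z\in\R^n,\ w\in\C^n,\ |z-w|\lesssim2^{-k}.
\end{equation}

\begin{lemma}\label{lemSynthesis}
Let $0<\sigma<M$ with $M$ an integer. Suppose that $u_k\in C^\infty(\C)$ and
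\[
|\nabla^mu_k(w)|\le2^{k(m-\sigma)}a_k(z)\qquad\text{for } 0\le m\le M,\ |z-w|\le2^{-k-2}.
\]
Then $\norm{\sum_ku_k}_{X^\sigma}\lesssim\norm{(a_k)}_{p,q}$. In particular, $\sum_k u_k\in X^\sigma$ if
\begin{equation}\label{eqSynthesis}
|\nabla^mu_k|\lesssim2^{k(m+\tau-\sigma)}\,v_k^*\circ\Phi,\qquad 0\le m\le M,
\end{equation}
with $v\in X^\tau$ and $\Phi:\C\to\C$ bi-Lipschitz, or if the right side is a finite sum of such terms.
\end{lemma}

\begin{proof}
Take a smooth partition of unity subordinate to the doubles of the dyadic squares $Q$ of side $2^{-k-4}$. It writes $u_k$ as a sum of smooth atoms, with coefficients controlled by $\inf_Qa_k$. The atomic decomposition theorem (\cite{FJ}, \cite[Theorem 1.19]{Tr3}) gives the estimate; no moment conditions are needed because $\sigma>0$ and $p,q\ge1$. For the last assertion, note that $v_k^*$ is constant up to a bounded factor at scale $2^{-k}$, and change variables.
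\end{proof}

\emph{From now on we assume \eqref{eqRange}, except in Section \ref{secIndices}.}

\begin{lemma}\label{lemAlgebra}
\begin{enumerate}
\item[(a)] $\norm{uv}_{X^s}\lesssim\norm u_\infty\norm v_{X^s}+\norm u_{X^s}\norm v_\infty$. If $u\in X^s_{\loc}$ has no zeros, then $1/u\in X^s_{\loc}$.
\item[(b)] If $\db u\in X^s_{\loc}$, then $u\in X^{s+1}_{\loc}$. For $\eta\in C_c^\infty$ and $g$ supported in $\overline\D$ we have $\norm{\eta\Beu g}_{X^s}\lesssim\norm g_{X^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. For (a), apply Lemma \ref{lemSynthesis} to the series
\[
uv=\sum_k(P_ku\,\Delta_kv+\Delta_ku\,P_{k-1}v),\qquad
\Theta(u)=\sum_k\big(\Theta(P_ku)-\Theta(P_{k-1}u)\big),
\]
where $\Theta$ is smooth and $\Theta(0)=0$. For (b), the operator $(I-P_0)\Cau$ maps $X^s$ to $X^{s+1}$ by the multiplier theorem \cite[2.3.7 and 2.3.8]{Tr1}. Every derivative of $P_0\Cau g$ is bounded by a multiple of $\norm g_{L^1}$. Localization and Weyl's lemma finish the proof.
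\end{proof}

Let $h\in X^{s+1}_{\loc}$ near $0$, with $h(0)=0$ and $\nabla h(0)=0$, and let $\eps>0$. After multiplying $h$ by a cut-off function at a small scale, we have
\begin{equation}\label{eqSmall}
h\in X^{s+1},\qquad\norm{\nabla h}_\infty\le\eps .
\end{equation}
Then, with constants independent of $\eps$ and for $m\ge1$,
\begin{equation}\label{eqSmallTwo}
|\nabla^mP_kh|\lesssim\eps2^{k(m-1)},\qquad|h-P_kh|+h_{k+1}^*\lesssim\eps2^{-k}.
\end{equation}
The first bound also holds for the entire extension of $P_kh$ at points whose imaginary part is $O(2^{-k})$.

\subsection{Composition and interior regularity}
By a \emph{chart} we mean a $C^1$ diffeomorphism between open subsets of $\C$ that belongs to $X^{s+1}_{\loc}$. For non-integer $s$ and $sp>2$, the Triebel--Lizorkin case of the next lemma is in \cite{Pr2}. The telescoping argument below, in the manner of Meyer \cite{Me} and Alinhac \cite{Al}, makes no distinction between integer and non-integer $s$.

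\begin{lemma}\label{lemCharts}
Let $\Phi$ be a chart. Then $\Phi^{-1}$ is a chart, and $u\mapsto u\circ\Phi$ preserves $X^s_{\loc}$ and $X^{s+1}_{\loc}$.
\end{lemma}

\begin{proof}
The claims are local and hold for affine maps. So let $\Phi=z+h$ with $h$ as in \eqref{eqSmall}, and with $\eps$ so small that $\Phi$ and all $\Phi_k=z+P_kh$ are $2$-bi-Lipschitz diffeomorphisms of $\C$. Let $\Psi$ and $\Psi_k$ be their inverses. By \eqref{eqSmallTwo} and rescaling,
\[
|\Phi-\Phi_k|+|\Psi-\Psi_k|\lesssim2^{-k},\qquad|\nabla^m\Phi_k|+|\nabla^m\Psi_k|\lesssim2^{k(m-1)}\quad(m\ge1).
\]
For $u\in X^s$, the function $u\circ\Phi$ is the sum of $P_0u\circ\Phi_0$ and the terms
\[
P_ku\circ\Phi_k-P_{k-1}u\circ\Phi_{k-1}=\Delta_ku\circ\Phi_k+\int_0^1\nabla P_{k-1}u(\Phi_{k-1}+t\Delta_kh)\,\Delta_kh\,dt .
\]
Their derivatives of order $m$ are $O\big(2^{km}(u_k^*\circ\Phi+2^k\norm u_\infty h_k^*)\big)$. Hence $u\circ\Phi\in X^s$ by Lemma \ref{lemSynthesis}. The chain rule and Lemma \ref{lemAlgebra} give the statement for $X^{s+1}_{\loc}$.

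Similarly, $\Psi-z$ is the sum of $-P_0h\circ\Psi_0$ and the terms
\[
\Psi_k-\Psi_{k-1}=-\Big(\int_0^1\nabla\Psi_k(\Phi_{k-1}+t\Delta_kh)\,\Delta_kh\,dt\Big)\circ\Psi_{k-1}.
\]
Their derivatives of order $m$ are $O(2^{km}h_k^*\circ\Psi)$, so $\Psi-z\in X^{s+1}$.
\end{proof}

For $sp>2$ and $1<p,q<\infty$ the following result is contained in \cite{CMO}. We give a proof that includes the endpoints.

\begin{proposition}\label{propInterior}
Let $\mu\in X^s_{\loc}$ near $z_0$, with $|\mu(z_0)|<1$. Near $z_0$ there is a chart with Beltrami coefficient $\mu$, and every quasiconformal map with this coefficient is a chart.
\end{proposition}

\begin{proof}
Let $z_0=0$. The change of variables $z\mapsto z+\mu(0)\bar z$ turns the coefficient into $(\mu-\mu(0))/(1-\overline{\mu(0)}\mu)$. So we may assume that $\mu(0)=0$ and that $\mu\in X^s$ has compact support.

Then $\mu\in Y:=B^{2/\rho}_{\rho,1}$ for some $2<\rho<\infty$. This follows from H\"older continuity if $sp>2$, and from the Sobolev and Jawerth embeddings \cite{ST} if $sp=2$. A norm on $Y$ is $\norm v_{L^\rho}+[v]$, where
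\[
[v]=\int_\C\norm{v(\cdot+w)-v}_{L^\rho}\frac{dm(w)}{|w|^{2+2/\rho}} .
\]
The space $Y$ is an algebra of bounded continuous functions, $C_c^\infty$ is dense in it, and $\Beu$ is bounded on it. Fix $\eta\in C_c^\infty(\D)$ equal to $1$ near $0$, and put $T_\delta v=\eta\cdot(v(\delta\,\cdot)-v(0))$. Since $[\,\cdot\,]$ is dilation invariant and $[\eta v]\le\norm\eta_\infty[v]+[\eta]\norm v_\infty$, the operators $T_\delta$ are uniformly bounded on $Y$. As $\delta\to0$ they tend to zero on $C_c^\infty$, and hence on every element of $Y$.

Put $\nu=T_\delta\mu$, $g_0=\nu$ and $g_{n+1}=\nu\Beu g_n$. For small $\delta$ the estimates in $Y$ give $\norm{g_n}_\infty+\norm{\Beu g_n}_\infty\le4^{-n-1}$, and Lemma \ref{lemAlgebra} gives
\[
\norm{g_{n+1}}_{X^s}\le C\norm\nu_\infty\norm{g_n}_{X^s}+C\norm\nu_{X^s}\norm{\Beu g_n}_\infty\le\tfrac12\norm{g_n}_{X^s}+C_\delta4^{-n}.
\]
Thus $g=\sum g_n\in X^s$. The map $F=z+\Cau g\in X^{s+1}_{\loc}$ satisfies $\db F=\nu\,\partial F$ and $|\nabla(F-z)|\le1/3$. So $F(z/\delta)$ is a chart with coefficient $\mu$ near $0$. Any other quasiconformal solution is obtained from it by composing with a conformal map.
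\end{proof}

\section{Regularity of conformal parametrizations}\label{secRiemann}

We begin with the classical pseudoanalytic extension from a line, cf.\ \cite{Dy1}.

\begin{lemma}\label{lemLine}
Every $u\in Z$ has an extension $U\in X^{s+1}_{\loc}(\C)$ with $\chi_\Hp\db U\in X^s$. In particular, $\db U=0$ and $\partial U=u'$ on $\R$.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
\[
U(x+iy)=\sum_{k\ge0}\theta(2^ky)\,\Delta_ku(x+iy).
\]
The series converges uniformly, $U=u$ on $\R$, and $\db U$ is the sum of the terms $i2^{k-1}\theta'(2^ky)\Delta_ku(x+iy)$. The $k$-th term is supported in $\{2^{-k}\le|y|\le2^{1-k}\}$. By \eqref{eqPeetre}, its restriction to either half-plane satisfies the hypothesis of Lemma \ref{lemSynthesis} with $\sigma=s$ and
\[
a_k(x+iy)=C\,2^{k(s+1)}u_k^*(x)\,\chi_{\{2^{-k-1}\le|y|\le2^{2-k}\}}.
\]
By \eqref{eqOverlap}, $\norm{(a_k)}_{p,q}\lesssim\big\|(2^{k(s+1-1/p)}\norm{u_k^*}_{L^p(\R)})\big\|_{\ell^r}\lesssim\norm u_Z$. Hence $\chi_\Hp\db U$ and $\db U$ lie in $X^s$, and $U\in X^{s+1}_{\loc}$. The function $\chi_\Hp\db U$ is continuous, so $\db U=0$ on $\R$.
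\end{proof}

An open set $D$ is \emph{regular} at $z_0\in\partial D$ if, near $z_0$, it is one of the two sides of an arc $u((-\delta,\delta))$ with $u\in Z$, $u(0)=z_0$ and $u'(0)\ne0$. A $B^{s+1-1/p}_{p,r}$-domain and its exterior are regular at all boundary points. Charts preserve regularity, by Lemmas \ref{lemLine} and \ref{lemCharts} and the trace theorem.

\begin{proposition}\label{propConformal}
If $D$ is regular at $z_0$, there is a chart $\Gamma$ near $0$, with $\Gamma(0)=z_0$, which locally maps $\Hp$ conformally onto $D$ and $\R$ onto $\partial D$.
\end{proposition}

\begin{proof}
The extension $U$ of Lemma \ref{lemLine} is a sense-preserving chart near $0$. Reversing the parameter if necessary, it maps $\Hp$ locally onto $D$. Let $\eta$ be a cut-off function with small support, equal to $1$ near $0$, and put $\nu=\eta\chi_\Hp\db U/\partial U$. Then $\nu\in X^s$ and $\norm\nu_\infty<1$.

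Let $w$ be the principal solution for the coefficient $\nu(z)+\overline{\nu(\bar z)}$, minus its value at $0$. By symmetry $w$ preserves $\R$ and $\Hp$, and by Proposition \ref{propInterior} it is a chart. Near $0$ the maps $U$ and $w$ have the same coefficient in $\Hp$, so $\Gamma=U\circ w^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBetween}]
We use only that $\Omega$ and $\Omega'$ are finitely connected Jordan domains which are regular at every boundary point. The map $f$ extends to a homeomorphism of the closures. It suffices to show that near each $z_0\in\overline\Omega$ it agrees on $\overline\Omega$ with a chart. For $z_0\in\Omega$ this is Proposition \ref{propInterior}.

For $z_0\in\partial\Omega$ we use Stoilow factorization, as in \cite{APS}. Let $F$ be a chart near $z_0$ whose coefficient extends $\mu_f$. Let $\Gamma$ and $\Gamma'$ be given by Proposition \ref{propConformal}, for the local image of $\Omega$ at $F(z_0)$ and for $\Omega'$ at $f(z_0)$. The map $g=(\Gamma')^{-1}\circ f\circ F^{-1}\circ\Gamma$ sends a small upper half-disc conformally into $\Hp$, and is continuous and real on the diameter. By reflection it is conformal near $0$. Thus $f$ agrees with the chart $\Gamma'\circ g\circ\Gamma^{-1}\circ F$.
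\end{proof}

\begin{corollary}\label{corLocal}
A finitely connected Jordan domain that is regular at every boundary point is a $B^{s+1-1/p}_{p,r}$-domain.
\end{corollary}

\begin{proof}
Apply the preceding proof to a Riemann map from $\D$ onto the interior of each boundary curve, and take traces.
\end{proof}

\section{Principal mappings on domains}\label{secPrincipal}

In this section $E$ is a compact connected set with more than one point, and $d(z)=\operatorname{dist}(z,E)$.

\begin{definition}
A \emph{Schwarz pair} for $E$ at $z_0\in E$ is a pair $(G,S)$ of functions defined near $z_0$ such that:
\begin{itemize}
\item $G\in X^{s+1}_{\loc}$ and $\db G(z_0)\ne0$;
\item $S$ is continuous, equals $G$ on $E$, and is holomorphic off $E$.
\end{itemize}
\end{definition}

When $G=\bar z$, the function $S$ is a classical Schwarz function. We may translate, add the same affine holomorphic function to $G$ and $S$, and multiply both by a nonzero constant. Hence we can always \emph{normalize} the pair so that $z_0=0$ and $G=\bar z+h$, with $h(0)=0$ and $\nabla h(0)=0$.

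\subsection{A maximum principle for Lipschitz constants}
We need a local form of the theorems of Tamrazov \cite{Ta} and of Gehring, Hayman and Hinkkanen \cite{GHH}. The precise constant matters, since it will allow $\norm\mu_\infty$ to be arbitrarily close to $1$.

\begin{lemma}\label{lemLipschitz}
Let $0\in E$ and $0<L<L'$. Suppose that near $0$ the function $S$ is continuous, holomorphic off $E$, and $L$-Lipschitz on $E$. Then $S$ is $L'$-Lipschitz near $0$.
\end{lemma}

\begin{proof}
We use Beurling's projection theorem \cite[Section III.9]{GM} in the following form. Let $u\ge0$ be continuous and subharmonic on $\{\rho\le|z-\zeta|\le R\}$, with a zero on each circle centred at $\zeta$ in this annulus. With $M(t)=\max_{|z-\zeta|=t}u$, we have
\begin{equation}\label{eqBeurling}
u(z)\le C\Big(\frac{|z-\zeta|}R\Big)^{1/2}M(R)+C\Big(\frac\rho{|z-\zeta|}\Big)^{1/2}M(\rho).
\end{equation}

Choose $R<1$ so that the hypotheses hold on $\overline B(0,2R)$ and $E\not\subset B(0,2R)$. For $\zeta\in E\cap B(0,R)$ put
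\[
u(z)=\log^+\frac{|S(z)-S(\zeta)|}{L|z-\zeta|},\qquad0<|z-\zeta|\le R .
\]
This function is continuous, vanishes on $E$ and is subharmonic off $E$, so it is subharmonic. The connected set $E$ meets all the relevant circles, and $M(\rho)\le C+\log(1/\rho)$. Letting $\rho\to0$ in \eqref{eqBeurling} gives $u(z)\le C|z-\zeta|^{1/2}$, uniformly in $\zeta$. Hence, given $L_1\in(L,L')$, there is $\delta>0$ such that
\[
|S(z)-S(\zeta)|\le L_1|z-\zeta|\qquad\text{for } z\in B(0,4\delta),\ \zeta\in E\cap B(0,4\delta).
\]
Cauchy's estimate on $B(z,d(z))$ gives $|S'|\le2L_1$ in $B(0,2\delta)\setminus E$. By the segment principle, $S$ is $2L_1$-Lipschitz in $B(0,2\delta)$.

For $0<|w|<\delta$ consider now
\[
u(z)=\log^+\frac{|S(z+w)-S(z)|}{L_1|w|},\qquad|z|\le\delta .
\]
It vanishes on $E\cup(E-w)$, is subharmonic, and is at most $\log2$. By \eqref{eqBeurling} with $\zeta=0$ and $\rho\to0$, we get $u(z)\le C(|z|/\delta)^{1/2}$. This is less than $\log(L'/L_1)$ for small $|z|$.
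\end{proof}

\subsection{Pseudoanalytic extension}

\begin{proposition}\label{propExtension}
Suppose that $E$ has a Schwarz pair at $0$. Let $v\in X^{s+1}_{\loc}$ near $0$, and let $L>|\db v(0)|$. Then in a disc centred at $0$ there is a function $V$ with the following properties.
\begin{enumerate}
\item[(a)] $V=v$ on $E$, and $V(z)-\partial v(0)z$ is $L$-Lipschitz.
\item[(b)] Off $E$, $V$ is smooth and $|\nabla^mV|\lesssim d^{1-m}$ for $m\ge1$.
\item[(c)] Off $E$, $\db V=\sum_kb_k$. Here $b_k$ is smooth, vanishes unless $2^{-k}\le d\le2^{1-k}$, and for two fixed functions $g,h\in X^{s+1}$ satisfies
\[
|\nabla^mb_k|\lesssim2^{k(m+1)}(g_k^*+h_k^*),\qquad m\ge0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize the pair, so that $G=\bar z+h$. Subtracting an affine holomorphic function from $v$, write $v=\beta\bar z+g$ with $\beta=\db v(0)$, $g(0)=0$ and $\nabla g(0)=0$. We may assume that $g$ and $h$ satisfy \eqref{eqSmall}, with a small $\eps$ to be chosen. The constants $C$ below do not depend on $\eps$. By Lemma \ref{lemLipschitz}, $S$ is $(1+2\eps)$-Lipschitz near $0$. Since $S=G$ on $E$, in a small disc $B$ centred at $0$ we have
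\[
|S-G|\le3d,\qquad\text{and}\qquad|S'|\le1+2\eps\quad\text{off }E .
\]

Let $\mathbf h_k(z,w)$ be the entire function on $\C^2$ with $\mathbf h_k(z,\bar z)=P_kh(z)$, and define $\mathbf g_k$ likewise. If $k\ge1$ and $|w-\bar z|\le2^{7-k}$, then \eqref{eqPeetre} and \eqref{eqSmallTwo} give, at $(z,w)$,
\begin{equation}\label{eqComplex}
|\nabla\mathbf h_k|\le C\eps,\qquad|\mathbf h_k-h(z)|\le C\eps2^{-k},\qquad|\mathbf h_k-\mathbf h_{k-1}|\le Ch_k^*(z).
\end{equation}
The same bounds hold for $g$.

The first step is to build holomorphic substitutes for $\bar z$. Let
\[
U_k=\{z\in B:\ 0<d(z)<2^{3-k}\}.
\]
For $z\in U_k$ and small $\eps$, the map $w\mapsto S(z)-\mathbf h_k(z,w)$ is a contraction of the disc $\{|w-\bar z|\le2^{6-k}\}$ into its interior. Indeed, its values lie within $(24+C\eps)2^{-k}$ of $\bar z$. Its fixed point $w_k(z)$ satisfies
\begin{equation}\label{eqImplicit}
w_k+\mathbf h_k(z,w_k)=S(z),
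\end{equation}
and is holomorphic in $U_k$ by the implicit function theorem. Differentiating \eqref{eqImplicit} gives $|w_k'|\le1+C\eps$. Subtracting the equations for $k$ and $k-1$, and using \eqref{eqComplex}, gives $|w_k-w_{k-1}|\le Ch_k^*$ in $U_k$.

The functions $V_k=\beta w_k+\mathbf g_k(z,w_k)$ are therefore holomorphic in $U_k$, and there
\begin{equation}\label{eqVk}
\begin{gathered}
|V_k-v|\le C2^{-k},\qquad|V_k'|\le|\beta|+C\eps,\\
|V_k-V_{k-1}|\le C(g_k^*+h_k^*)\le C\eps2^{-k}.
\end{gathered}
\end{equation}

It remains to glue them. By mollification, choose smooth functions $0\le\vartheta_k\le1$ with $|\nabla^m\vartheta_k|\lesssim2^{km}$, equal to $1$ near $\{d\le2^{-k}\}$ and to $0$ near $\{d\ge2^{1-k}\}$. Put $V=v$ on $E$ and
\[
V=V_{k-1}+\vartheta_k(V_k-V_{k-1})\qquad\text{on }\{2^{-k}\le d\le2^{1-k}\}.
\]
The definitions on consecutive layers agree near their common boundary. By \eqref{eqVk}, $V$ is continuous, and $|\nabla V|\le|\beta|+C\eps$ off $E$. Since $v$ is $(|\beta|+\eps)$-Lipschitz, the segment principle gives (a) for small $\eps$. Off $E$ we have $\db V=\sum b_k$ with $b_k=(V_k-V_{k-1})\db\vartheta_k$. In a smaller disc, (b) and (c) follow from \eqref{eqVk} and Cauchy's estimates on the discs $B(z,d(z)/2)$.
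\end{proof}

\subsection{Regularity at a boundary point}

\begin{theorem}\label{thmLocal}
Suppose that $E$ has a Schwarz pair at $z_0$. Let $\omega,\mu\in X^s_{\loc}$ near $z_0$, with $|\mu(z_0)|<1$. Then the following statements hold near $z_0$.
\begin{enumerate}
\item[(a)] A continuous $u\in W^{1,2}_{\loc}$ with $\db u=\chi_E\,\omega$ agrees on $E$ with a function in $X^{s+1}_{\loc}$.
\item[(b)] A quasiconformal map $f$ with $\mu_f=\chi_E\,\mu$ is bi-Lipschitz and agrees on $E$ with a chart.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_0=0$. For (a), take $v\in X^{s+1}_{\loc}$ with $\db v=\omega$ near $0$, and let $V$ be given by Proposition \ref{propExtension}. Then $\db V=\omega$ a.e.\ on $E$, so $\db(u-V)=-\sum b_k$. After a cut-off, these terms satisfy \eqref{eqSynthesis} with $\sigma=s$ and $\tau=s+1$. Hence $u-V\in X^{s+1}_{\loc}$, and $u=v+(u-V)$ on $E$.

For (b), let $F$ be a chart with coefficient $\mu$. Apply Proposition \ref{propExtension} to $v=F$, with
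\[
|\db F(0)|<L<|\partial F(0)| .
\]
By property (a), $V$ is sense-preserving and bi-Lipschitz, and $|\partial V|$ is bounded below. Composing $V-\partial F(0)z$ with the radial retraction onto a small closed disc, we can regard $V$ as the restriction of a bi-Lipschitz map of $\C$.

Consider the quasiconformal map $W=f\circ V^{-1}$. Almost everywhere on $E$ we have $\mu_V=\mu_F=\mu_f$, so $\mu_W=0$ a.e.\ on $V(E)$. Off $E$ the map $f$ is conformal, so off $V(E)$ we have $\mu_W=\mu_{V^{-1}}$. Thus, almost everywhere near $V(0)$,
\[
\mu_W=\sum_kc_k,\qquad c_k=-\big(b_k/\,\overline{\partial V}\,\big)\circ V^{-1}.
\]
By properties (b) and (c), the $c_k$ are smooth and
\[
|\nabla^mc_k|\lesssim2^{k(m+1)}(g_k^*+h_k^*)\circ V^{-1}.
\]
Lemma \ref{lemSynthesis} gives $\mu_W\in X^s_{\loc}$, so $W$ is a chart by Proposition \ref{propInterior}. Hence $f=W\circ V$ is bi-Lipschitz, and on $E$ it agrees with the chart $W\circ F$.
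\end{proof}

\begin{lemma}\label{lemTesting}
A bounded domain $\Omega$ satisfies $\Cau\chi_\Omega\in X^{s+1}(\Omega)$ if and only if $|\partial\Omega|=0$ and $\overline\Omega$ has a Schwarz pair at every point of $\partial\Omega$.
\end{lemma}

\begin{proof}
The function $S=\Cau\chi_\Omega$ is continuous, lies in $W^{1,2}_{\loc}$, and is holomorphic off $\overline\Omega$. Suppose that $G\in X^{s+1}$ agrees with $S$ in $\Omega$. By continuity, $G=S$ and $\db G=1$ on $\overline\Omega$, so $(G,S)$ is a Schwarz pair at every point. Also $\chi_\Omega=\db S=\db G=1$ a.e.\ on $\overline\Omega$, so $|\partial\Omega|=0$.

At interior points $(\bar z,\bar z)$ is always a Schwarz pair. The converse therefore follows from Theorem \ref{thmLocal}(a) with $\omega=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}: consequences of (ii)]
Let $E=\overline\Omega$. By Lemma \ref{lemTesting}, $\chi_\Omega=\chi_E$ a.e., and Theorem \ref{thmLocal} applies at each point of $E$. Part (b) shows that $f=f_\mu$ belongs to $X^{s+1}(\Omega)$ and is locally bi-Lipschitz. Since $f'\to1$ at infinity, it is bi-Lipschitz in $\C$. Part (a) shows that $\Beu_\Omega$ maps $X^s(\Omega)$ into itself, and it is bounded by the closed graph theorem.

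The operator $I-\mu\Beu_\Omega$ is injective, because it is injective on $L^2(\Omega)$. To prove surjectivity, let $\omega\in X^s(\Omega)$. The function $g=(I-\mu\Beu)^{-1}(\chi_\Omega\omega)$ vanishes off $\Omega$ and lies in $L^t$ for some $t>2$. So $u=\Cau g$ is continuous and solves $\db u-\mu\partial u=\chi_\Omega\omega$. Writing $u=v\circ f$, we get
\[
(\db v)\circ f=\frac{\chi_\Omega\,\omega}{(1-|\mu|^2)\,\overline{\partial f}} .
\]
Fix $z_0\in E$. Let $F$ be a chart that agrees with $f$ on $E$ near $z_0$, and let $(G,S)$ be a Schwarz pair with $\partial G(z_0)=0$. Then $(G\circ F^{-1},S\circ f^{-1})$ is a Schwarz pair for $f(E)$ at $f(z_0)$. By Lemmas \ref{lemAlgebra} and \ref{lemCharts}, $\db v$ is locally $\chi_{f(E)}$ times a function in $X^s_{\loc}$. Theorem \ref{thmLocal}(a) applies to $v$, and composing with $F$ gives $u\in X^{s+1}(\Omega)$. Hence $g=\db u\in X^s(\Omega)$.
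\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBesov} and of sufficiency in Theorem \ref{thmGeometry}]
Let $\Omega$ be a $B^{s+1-1/p}_{p,r}$-domain and $z_0\in\partial\Omega$. Let $\Gamma$ be the chart of Proposition \ref{propConformal} for the exterior of $\Omega$. Put $G=\overline{\Gamma^{-1}}$, and let $S=G$ on $\overline\Omega$ and $S=\Gamma^{-1}$ off $\overline\Omega$. Since $\Gamma^{-1}$ is real on $\partial\Omega$, this is a Schwarz pair. Lemma \ref{lemTesting} gives $\Cau\chi_\Omega\in X^{s+1}(\Omega)$, and the preceding proof applies.
\end{proof}

\section{Proof of the necessity statements}\label{secNecessity}

\subsection{The range of indices}\label{secIndices}
We start from a radial stretching, as in \cite{CFMOZ}, and add rapid oscillations where its derivative is large.

\begin{proposition}\label{propCounter}
Let $s>0$ and suppose that \eqref{eqRange} fails. For every disc $B$ there is $\mu\in X^s$, compactly supported in $B$, with $\norm\mu_\infty<1$ and $f_\mu\notin X^{s+1}(B)$.
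\end{proposition}

\begin{proof}
We may take $B=\D$. Note that $p<\infty$ and $s\le2/p\le2$. Fix a nonzero $\beta\in C_c^\infty(3/4,1)$ with $0\le\beta\le1$, and put
\[
\kappa(t)=\sum_{j\ge2}\frac{\beta(2^jt)}j,\qquad f_0(z)=z\exp\Big(\int_{|z|}^\infty\kappa(t)\frac{dt}t\Big).
\]
Then $f_0$ is a principal quasiconformal map, with coefficient
\[
\mu_0(z)=-\frac z{\bar z}\,\frac{\kappa(|z|)}{2-\kappa(|z|)} .
\]
Apply Lemma \ref{lemSynthesis} to the dyadic pieces of $\mu_0$, with $a_j=Cj^{-1}2^{js}\chi_{\{2^{-j-1}\le|z|\le2^{1-j}\}}$. By \eqref{eqOverlap},
\[
\norm{\mu_0}_{X^s}\lesssim\big\|(j^{-1}2^{j(s-2/p)})\big\|_{\ell^r},
\]
which is finite because \eqref{eqRange} fails. On the annulus $\{2^{-j-1}<|z|<\frac342^{-j}\}$ the map $f_0$ is multiplication by a constant, and these constants tend to infinity. Select distinct annuli $A_1,A_2,\dots$ among them such that $f_0=M_lz$ on $A_l$, with $M_l\ge4^l$.

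Choose $b_l\in C_c^\infty(A_l)$ with $\norm{b_l}_{L^p}=2^{-l}$. For a large integer $n=n_l$ put
\[
e_l(z)=2^{-n(s+1)}b_l(z)\exp(i2^nx).
\]
If $n$ is large enough, then $\norm{\nabla e_l}_\infty\le1/4$, so $z+e_l$ is a diffeomorphism of $A_l$ that is the identity near $\partial A_l$. Also, for large $n$, Lemma \ref{lemSynthesis} applies to the single term $\mu_l=\db e_l/(1+\partial e_l)$ with $a_n=C2^{-l}\chi_\D+C|b_l|$, where $C$ does not depend on $l$. Thus $\norm{\mu_l}_{X^s}\lesssim2^{-l}$. The map $f$ equal to $M_l(z+e_l)$ on each $A_l$, and to $f_0$ elsewhere, is the principal solution for $\mu=\mu_0+\sum_l\mu_l\in X^s$, and $\norm\mu_\infty\le1/3$.

Let $\delta_t^4$ be the fourth difference with real step $t=\pi2^{-n}$. It annihilates $z$, and as $n\to\infty$,
\[
\delta_t^4\big(b_l\exp(i2^nx)\big)=\exp(i2^nx)\big(16b_l+O(2^{-n})\big).
\]
So if $n_l$ is large enough,
\[
\norm{\delta_t^4f}_{L^p(\operatorname{supp}b_l)}\ge M_l\,2^{-l}\,2^{-n(s+1)}\gtrsim2^l\,t^{s+1}.
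\]
On the other hand, $s+1<4$, so every $u\in X^{s+1}\subset B^{s+1}_{p,\infty}$ satisfies $\norm{\delta_t^4u}_{L^p}\lesssim t^{s+1}$ \cite[2.5.12]{Tr1}. Hence $f\notin X^{s+1}(\D)$.
\end{proof}

\subsection{The testing condition}

\begin{proof}[Proof of Theorem \ref{thmMain}: (i) implies (ii)]
Proposition \ref{propCounter} gives \eqref{eqRange}. For each $\mu$, let $F_\mu\in X^{s+1}$ be an extension of $f_\mu|_\Omega$. By continuity, $F_\mu=f_\mu$ and $\db F_\mu=\mu\,\partial F_\mu$ on $\overline\Omega$. We claim that for each $z_0\in\partial\Omega$ there is $\mu$ with
\begin{equation}\label{eqClaim}
\mu(z_0)\ne0\qquad\text{and}\qquad\nabla F_\mu(z_0)\ne0 .
\end{equation}
Given this, $\db F_\mu(z_0)\ne0$, so $(F_\mu,f_\mu)$ is a Schwarz pair at $z_0$. Moreover $\db f_\mu=\db F_\mu\ne0$ a.e.\ on $\overline\Omega$ near $z_0$, while $\db f_\mu=0$ a.e.\ off $\Omega$. Hence $|\partial\Omega|=0$, and Lemma \ref{lemTesting} gives (ii).

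To prove the claim, put
\[
\lambda_z(\mu)=\log\frac{|f_\mu(z)-f_\mu(z_0)|}{|z-z_0|},\qquad z\in\Omega .
\]
This is continuous in $\mu$ and harmonic along complex lines, and $\lambda_z(0)=0$.

\emph{The case $sp>2$.} Here $X^{s+1}\subset C^{1,\alpha}$ for some $\alpha>0$. Suppose that \eqref{eqClaim} fails for all the constant coefficients $\mu=t$ with $|t|=1/2$. Then for each such $t$,
\[
\limsup_{z\to z_0}\frac{\lambda_z(t)}{\log(1/|z-z_0|)}\le-\alpha .
\]
These quotients are bounded above uniformly in $t$ for $z$ near $z_0$, because the maps $f_t$ are uniformly bounded on $\overline\Omega$. They also have mean zero over the circle $|t|=1/2$. This contradicts Fatou's lemma.

\emph{The case $sp=2$.} Let $X_0$ be the closure of $C_c^\infty(\C\setminus\{z_0\})$ in $X^s$. We identify a function with its restriction to $\Omega$ when forming $f_\mu$. As $F_\mu$ is Lipschitz, $\sup_z\lambda_z(\mu)<\infty$ for every $\mu$ in the open set $\{\mu\in X_0:\norm\mu_\infty<1/2\}$. By Baire's theorem, this set contains a ball of $X_0$ on which $\sup_z\lambda_z\le N$ for some $N$. We may take its centre $\mu_0$ in $C_c^\infty(\C\setminus\{z_0\})$. Then $f_{\mu_0}$ is conformal near $z_0$. After increasing $N$, we have $\lambda_z(\mu_0)\ge-N$ for $z$ near $z_0$.

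Take $\eta\in C_c^\infty$ equal to $1$ near $z_0$, and put $\eta_n(z)=\eta(z_0+2^n(z-z_0))$. Since $sp=2$, Lemma \ref{lemSynthesis} shows that $\norm{\eta_n}_{X^s}\lesssim1$. So there is $t_0>0$ such that $\mu_0+t(\eta-\eta_n)$ lies in the ball for all $n$ and all $|t|<2t_0$. Harnack's inequality in the variable $t$ gives
\[
N-\lambda_z\big(\mu_0+t_0(\eta-\eta_n)\big)\le3\big(N-\lambda_z(\mu_0)\big)\le6N .
\]
As $n\to\infty$ these coefficients converge a.e.\ to $\mu=\mu_0+t_0\eta$. Hence $\lambda_z(\mu)\ge-5N$ for $z$ near $z_0$, and $\mu(z_0)=t_0$. This proves \eqref{eqClaim}.
\end{proof}

\subsection{Regularity of the boundary}
The last step is a reflection argument, modelled on Schwarz reflection for analytic discs attached to a totally real surface, cf.\ \cite{Ch}. Here the surface is the graph of $G$.

\begin{proposition}\label{propSakai}
Let $\Omega$ be a finitely connected Jordan domain, and suppose that $\overline\Omega$ has a Schwarz pair at $z_0\in\partial\Omega$. Then $\Omega$ is regular at all boundary points $z\ne z_0$ near $z_0$. At $z_0$ it is either regular or of density zero.
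\end{proposition}

\begin{proof}
Normalize the pair. Then $H=\overline G$ is a sense-preserving chart near $0$, with $H(0)=0$ and $\mu_H(0)=0$. Let $J$ be the boundary curve through $0$, and let $D$ be the component of $\widehat\C\setminus J$ disjoint from $\Omega$. Near $0$, $D$ is the complement of $E=\overline\Omega$. Let $\varphi:\Hp\to D$ be a conformal map, extended to a homeomorphism of the closures, with $\varphi(0)=0$. In a small disc $B$ centred at $0$, with upper and lower halves $B^\pm$, define
\[
\psi(\zeta)=\overline{S(\varphi(\bar\zeta))}\quad\text{on }\overline{B^-},\qquad
\Phi=\begin{cases}\varphi&\text{on }\overline{B^+},\\ H^{-1}\circ\psi&\text{on }B^-.\end{cases}
\]
The function $\psi$ is holomorphic in $B^-$ and equals $H\circ\varphi$ on the diameter. So $\Phi$ is continuous.

Let us check that $\Phi\in W^{1,2}_{\loc}(B)$. Since $\varphi$ is univalent and bounded on $B^+$, both $\varphi$ and $G\circ\varphi$ lie in $W^{1,2}(B^+)$. By the Dirichlet principle, so does the harmonic function in $B^+$ with the boundary values of $G\circ\varphi$. Its difference with $S\circ\varphi$ vanishes continuously on the diameter, and hence extends harmonically across it. So $\psi$ is locally in $W^{1,2}$ up to the diameter, as required.

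Thus $\Phi$ is a nonconstant quasiregular map, and its Beltrami coefficient tends to $0$ at the origin. By Stoilow factorization, $\Phi=w^m$ near $0$ for an integer $m\ge1$ and a quasiconformal map $w$ with $w(0)=0$.

Suppose that $m\ge2$. As $t\downarrow0$, the maps $w(t\zeta)/w(t)$ form a normal family, and every limit is a conformal map of $\C$ fixing $0$ and $1$. Therefore $\varphi(t\zeta)/\varphi(t)\to\zeta^m$ locally uniformly in $\Hp$. The image of $\Hp$ under $\zeta^m$ contains $\C\setminus[0,\infty)$. By Hurwitz's theorem, each compact set $K\subset\C\setminus[0,\infty)$ satisfies $\varphi(t)K\subset D$ for small $t$. Since $|\varphi(t)|$ takes all small positive values, $\Omega$ has density zero at $0$.

Now let $\xi\in\R$ be a point close to $0$ near which $\Phi$ is injective. This holds for all small $\xi\ne0$, and also for $\xi=0$ if $m=1$. The local inverse $f=\Phi^{-1}$ is quasiconformal near $z_1=\varphi(\xi)$ and equals $\varphi^{-1}$ on $\overline D$. In particular, $J$ has zero area near $z_1$. By injectivity, $f$ maps $\Omega$ locally into $B^-$, so $H=\psi\circ f$ in $\Omega$. Hence
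\[
\mu_f=\chi_E\,\mu_H\quad\text{a.e.\ near }z_1,\qquad\text{with }\mu_H\in X^s_{\loc}.
\]
Since $(G,S)$ is also a Schwarz pair at $z_1$, Theorem \ref{thmLocal}(b) shows that $f$ agrees on $E$ with a chart $W$. Then $\varphi=W^{-1}$ on $\R$ near $\xi$. By the trace theorem, $\Omega$ is regular at $z_1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thmGeometry}]
Lemma \ref{lemTesting} provides Schwarz pairs at all boundary points. By Proposition \ref{propSakai} and \eqref{eqDensity}, $\Omega$ is regular at each of them. Corollary \ref{corLocal} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLipschitz}]
On a bounded Lipschitz domain, for every real $\sigma$, one has $u\in X^{\sigma+1}(\Omega)$ if and only if $u,\nabla u\in X^\sigma(\Omega)$ \cite[Theorem 1.1]{SY}. The bounded function $u=\Cau\chi_\Omega$ has $\db u=1$ and $\partial u=\Beu\chi_\Omega$ in $\Omega$. Applying the equivalence repeatedly, starting from a negative $\sigma$, we see that $\Beu\chi_\Omega\in X^s(\Omega)$ if and only if $u\in X^{s+1}(\Omega)$. Now use Theorem \ref{thmGeometry}.
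\end{proof}

Without \eqref{eqDensity}, Proposition \ref{propSakai} and compactness still show that a finitely connected Jordan domain satisfying (i) is regular except at finitely many points of density zero. Such points do occur.

\begin{example}\label{exDeltoid}
The map $z=\zeta+\frac1{2\zeta^2}$ sends $\{|\zeta|>1\}$ conformally onto the exterior of the deltoid $\Omega$, a Jordan domain with three outward cusps. For $|\zeta|=1$,
\[
\bar z-\frac{z^2}2=\frac1{2\zeta}-\frac1{8\zeta^4}.
\]
Consider the function given by the left side in $\Omega$ and by the right side outside. It is continuous and vanishes at infinity. As $\partial\Omega$ is rectifiable, its $\db$ derivative is $\chi_\Omega$. Therefore $\Cau\chi_\Omega=\bar z-z^2/2$ in $\Omega$. By Theorem \ref{thmMain}, $f_\mu\in X^{s+1}(\Omega)$ for every space in the range \eqref{eqRange} and every Beltrami coefficient $\mu\in X^s(\Omega)$.
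\end{example}

\begin{thebibliography}{CFMOZ}
\small

\bibitem[Al]{Al} S. Alinhac, Paracomposition et op\'erateurs paradiff\'erentiels, \emph{Comm. Partial Differential Equations} 11 (1986).

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem[APS]{APS} K. Astala, M. Prats, E. Saksman, Global smoothness of quasiconformal mappings in the Triebel--Lizorkin scale, arXiv:1901.07844.

\bibitem[Ch]{Ch} E. M. Chirka, Regularity of the boundaries of analytic sets, \emph{Mat. Sb.} 117 (1982).

\bibitem[CFMOZ]{CFMOZ} A. Clop, D. Faraco, J. Mateu, J. Orobitg, X. Zhong, Beltrami equations with coefficient in the Sobolev space $W^{1,p}$, \emph{Publ. Mat.} 53 (2009).

\bibitem[CMO]{CMO} V. Cruz, J. Mateu, J. Orobitg, Beltrami equation with coefficient in Sobolev and Besov spaces, \emph{Canad. J. Math.} 65 (2013).

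\bibitem[CT]{CT} V. Cruz, X. Tolsa, Smoothness of the Beurling transform in Lipschitz domains, \emph{J. Funct. Anal.} 262 (2012).

\bibitem[DGW]{DGW} F. Di Plinio, A. W. Green, B. D. Wick, Quantitative Sobolev regularity of quasiregular maps, arXiv:2310.14089.

\bibitem[Dy1]{Dy1} E. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993).

\bibitem[Dy2]{Dy2} E. Dyn'kin, Estimates for asymptotically conformal mappings, \emph{Ann. Acad. Sci. Fenn. Math.} 22 (1997).

\bibitem[FJ]{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990).

\bibitem[GM]{GM} J. B. Garnett, D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[GHH]{GHH} F. W. Gehring, W. K. Hayman, A. Hinkkanen, Analytic functions satisfying H\"older conditions on the boundary, \emph{J. Approx. Theory} 35 (1982).

\bibitem[MOV]{MOV} J. Mateu, J. Orobitg, J. Verdera, Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings, \emph{J. Math. Pures Appl.} 91 (2009).

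\bibitem[Me]{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \emph{Rend. Circ. Mat. Palermo} (2), Suppl. 1 (1981).

\bibitem[Pr1]{Pr} M. Prats, Sobolev regularity of quasiconformal mappings on domains, \emph{J. Anal. Math.} 138 (2019).

\bibitem[Pr2]{Pr2} M. Prats, Triebel--Lizorkin regularity and bi-Lipschitz maps: composition operator and inverse function regularity, arXiv:2007.10070.

\bibitem[PT]{PT} M. Prats, X. Tolsa, A $T(P)$ theorem for Sobolev spaces on domains, \emph{J. Funct. Anal.} 268 (2015).

\bibitem[Sa]{Sa} M. Sakai, Regularity of a boundary having a Schwarz function, \emph{Acta Math.} 166 (1991).

\bibitem[SY]{SY} Z. Shi, L. Yao, New estimates of Rychkov's universal extension operator for Lipschitz domains and some applications, arXiv:2110.14477.

\bibitem[ST]{ST} W. Sickel, H. Triebel, H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type, \emph{Z. Anal. Anwendungen} 14 (1995).

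\bibitem[Ta]{Ta} P. M. Tamrazov, Contour and solid structure properties of holomorphic functions of a complex variable, \emph{Russian Math. Surveys} 28 (1973).

\bibitem[To]{To} X. Tolsa, Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform, \emph{J. Math. Pures Appl.} 100 (2013).

\bibitem[Tr1]{Tr1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem[Tr3]{Tr3} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\bibitem[VV]{VV} D. Vardakis, A. Volberg, Free boundary problems via Sakai's theorem, arXiv:2105.14570.

\end{thebibliography}

\end{document}
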